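\documentclass[runningheads]{llncs}
\usepackage{amsmath}

\newcommand{\occ}[2]{\mathrm{occ}(#1,#2)}
\newcommand{\calC}{{\mathcal C}}

\begin{document}

\title{Worst-Case Optimal Adaptive Prefix Coding:\\ A Simpler Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Adaptive Prefix Coding: A Simpler Proof}
\institute{}
\maketitle

\begin{abstract}
The known adaptive prefix coders with optimal speed and optimal worst-case compression are either intricate or restricted to small alphabets. Gagie and Nekrich store a string of length $m$ and empirical entropy $H$, over an alphabet of size $n=o(m/\log^{5/2}m)$, in $(H+1)m+o(m)$ bits, with $O(1)$ worst-case encoding and decoding time per character. They use a dynamic canonical code and fusion trees. Gagie later replaced these by a lookup table, but needed $n=o(\sqrt m/\log m)$. We show that a lookup table suffices for the full theorem, and indeed whenever $n\log n=o(m)$, if a character may also be named by the distance to its previous occurrence. The analysis is one short counting argument.
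\end{abstract}

\section{Introduction}\label{sec:introduction}

In adaptive prefix coding we read a string $s$ of length $m$, over an alphabet of size $n$, from left to right. Before seeing $s[i+1]$ we must write the codeword of $s[i]$ in a binary prefix code for the alphabet that depends only on $s[1..i-1]$. The output is measured against the empirical entropy
\[H=\sum_a\frac{\occ{a}{s}}{m}\log\frac{m}{\occ{a}{s}}\,,\]
where $\occ{a}{s}$ counts the occurrences of $a$ in $s$ and $\log$ means $\log_2$.

The adaptive Huffman coders of Knuth~\cite{Knu85} and Vitter~\cite{Vit87} spend time proportional to the number of bits they write. Gagie~\cite{Gag07} used Shannon codes instead and obtained $(H+1)m+o(m)$ bits, still in $O(H+1)$ amortized time per character. Karpinski and Nekrich~\cite{KN09} made the amortized encoding time constant. Gagie and Nekrich~\cite[Theorem~1]{GN09} then made both encoding and decoding take constant worst-case time, for $n=o(m/\log^{5/2}m)$. Their coder edits a canonical code in place. It keeps linked lists of the characters with each codeword length, old and new versions of individual table cells, and a queue for refreshing the codewords of characters not seen recently. It decodes with fusion trees~\cite{FW93}.

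The simplest approach we know, and the closest to ours, is due to Gagie~\cite{Gag22} (see also~\cite{Gag21}). He mixes the observed distribution with the uniform one, so that all codewords are short enough to decode by table lookup, and rebuilds the table once per block of about $n\log m$ characters. This gives $(H+1)m+o(m)$ bits in $O(m)$ total time, but only for $n=o(\sqrt m/\log m)$. The obstacle is that a character can occur many times before the next rebuild notices it.

We prove Gagie and Nekrich's theorem, under the weaker assumption $n\log n=o(m)$, with nothing but arrays and a static code rebuilt once per block. As in~\cite{GN09}, $m$ is known in advance and the machine is a word RAM with $\Omega(\log m)$-bit words that reads or writes a word in constant time. We need only additions, subtractions, comparisons and bit operations, and we keep their space bounds: $O(n)$ words to encode and $O(n\log m)$ to decode. The function hidden in the $o(m)$ is different. Their analysis gives $O(n\log^{5/2}m)$, which is smaller than our term for small alphabets, while ours remains $o(m)$ for larger ones.

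The idea is that if a character's count is badly out of date, then its recent occurrences are close together. We therefore add codewords meaning ``repeat the character $g$ positions back''. Naming characters this way is Elias's interval coding~\cite{Eli87}, and supplementing long-term statistics with recent history is familiar from cache language models~\cite{KD90}. We take the smoothed lookup table from~\cite{Gag22}, background rebuilding from~\cite{GN09}, and the comparison with a multinomial coefficient from~\cite{Gag07,GN09}. What is new, to our knowledge, is the use of distances to compensate for the delay, and the counting argument in Lemma~\ref{lem:analysis} showing that they do.

Section~\ref{sec:canonical} reviews the static code and Section~\ref{sec:data} lists what we store. Section~\ref{sec:algorithm} presents the coder and proves the theorem. Section~\ref{sec:lower}, which the proof does not use, recalls why the bound is optimal and shows that rebuilding alone cannot achieve it for large alphabets.

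\section{Canonical Shannon coding}\label{sec:canonical}

We use Shannon's code~\cite{Sha48} in canonical form~\cite{SK64}. The construction is standard, and we include it for completeness. The objects it encodes are called \emph{tokens}, since not all of them will be characters.

\begin{lemma}\label{lem:table}
Suppose we are given a power of two $d$, at least two tokens $t$ with positive integer weights $w_t$, and an integer $T$ with $\sum_t w_t\le T\le d\min_t w_t$. In $O(d)$ time and space we can build a prefix code in which $t$ has a codeword of length less than $\log(T/w_t)+1$, together with tables that encode and decode a token in $O(1)$ time.
\end{lemma}

\begin{proof}
Let $z_t\ge1$ be the largest power of two with $z_tT\le dw_t$. Then $\sum_t z_t\le d$, so we can find all the $z_t$ by repeated doubling in $O(d)$ time. Arrange the tokens by non-increasing $z_t$, using a counting sort on $\log z_t$.\footnote{With $N$ tokens this sort uses $O(N+\log d)$ words. If $N^2\le d$ we can afford insertion sort instead. Thus everything except the decoding table fits in $O(N)$ words.} In this order, give each token $t$ the next $z_t$ cells of a decoding table indexed by $0,\dots,d-1$.

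The first index given to $t$ is a sum of powers of two no smaller than $z_t$, and hence a multiple of $z_t$. So the indices given to $t$, written with $\log d$ bits, are exactly those with a certain prefix of length $\log(d/z_t)$. This prefix is the codeword of $t$. The code is prefix-free because no cell is given twice, and $d/z_t<2T/w_t$ by the maximality of $z_t$.

To encode, we store the codewords and their lengths in an array indexed by token. To decode, we write $t$ in each of its cells. The next $\log d$ bits of the encoding (padded with 0s at its end) then index a cell containing the next token, whose codeword length tells us how far to advance.\qed
\end{proof}

\section{Data structures}\label{sec:data}

Assume $n\ge2$ and $n\log n=o(m)$. Adding unused characters does not change $H$, so let $n$ be a power of two. Let $k$ be the largest power of two with
\[k\le\log m\qquad\text{and}\qquad k^3n\log n\le m\,.\]
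Then $k\to\infty$, and we take $m$ large enough that $k\ge32$. Set
\[d=kn\,,\qquad \alpha=\lceil 2m/d\rceil\,,\qquad G=\lceil n/\log n\rceil\le n\,.\]
The tokens are the $n$ characters and $G$ new symbols, the \emph{distances} $1,\dots,G$. After $s[1..i]$ has been processed,
\begin{itemize}
\item character $a$ has weight $\alpha+\occ{a}{s[1..i]}$;
\item distance $g$ has weight $\alpha\lceil G/g\rceil$, which never changes.
\end{itemize}
Every weight is at least $\alpha$, and the total weight is $E+i$, where $E$ is the initial total. We need two estimates:
\begin{equation}\label{eq:parameters}
\frac{2m}{k}\le E\le\frac{21m}{k}\le m
\qquad\text{and}\qquad
\alpha G\ge\frac{2m}{k\log n}\ge 2kd\,.
\end{equation}
The first follows from $2m/d\le\alpha\le3m/d$ and $\sum_{g=1}^G\lceil G/g\rceil\le G(2+\ln G)\le6n$. The second follows from the choice of $k$.

The encoder and decoder each store the weights, one copy of the weights, and two codes from Lemma~\ref{lem:table}, one in use and one under construction. The encoder omits the decoding tables and stores the position of each character's latest occurrence. The decoder stores the last $n$ characters in a circular array. Thus the encoder uses $O(n)$ words and the decoder $O(d)=O(n\log m)$.

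\section{Algorithm}\label{sec:algorithm}

Cut $s$ into blocks of length $d$, the last possibly shorter. We encode block $b$ with a code $\calC_b$ for the tokens. Let $g_i$ be the distance from position $i$ back to the previous occurrence of $s[i]$, with $g_i=\infty$ if there is none.

\medskip\noindent\textbf{Coding.}
If $g_i\le G$ and the distance $g_i$ has a shorter codeword than the character $s[i]$, we write the codeword of $g_i$. Otherwise we write that of $s[i]$. The decoder looks up the token and, if it is a distance $g$, outputs $s[i-g]$. Both sides then increment the weight of $s[i]$ and record the occurrence.

At any moment, distinct characters have their latest occurrences at distinct distances. The rule therefore assigns distinct codewords of $\calC_b$ to the $n$ possible values of $s[i]$, so it defines a prefix code for the original alphabet.

\medskip\noindent\textbf{Rebuilding.}
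In a set-up phase we build $\calC_1$ from the initial weights, using Lemma~\ref{lem:table} with $T=E$. During each block $b$ but the last, we build $\calC_{b+1}$. In the first half of the block we copy the at most $2n\le d/2$ weights in a fixed order, one after each character. In the second half we apply Lemma~\ref{lem:table} to the copy with $T=E+bd$, performing $O(1)$ steps after each character. The lemma applies: weights never decrease, so the copied weights sum to at most $T$, and $T\le2m\le d\alpha$. Both sides make the same copy, from characters already processed, and so build the same code.

\medskip
To state the resulting bound, regard $s[1..j]$ as empty when $j\le0$ and let
\[v_i=\max\left(1+\occ{s[i]}{s[1..i-2d]},\ \frac{2kd}{g_i}\right).\]

\begin{lemma}\label{lem:algorithm}
After the set-up phase, we encode and decode each $s[i]$ in $O(1)$ worst-case time, using fewer than $\log\frac{E+i}{v_i}+1$ bits.
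\end{lemma}

\begin{proof}
Each character costs $O(1)$ array accesses and $O(1)$ steps of rebuilding. If $i$ lies in block $b$, then $\calC_b$ was built with $T=E+(b-1)d<E+i$. By Lemma~\ref{lem:table}, it suffices to show that some token available for $s[i]$ had weight at least $v_i$ in that construction.

The weights used count all of $s[1..(b-2)d]$, and $(b-2)d\ge i-2d$. So the character $s[i]$ had weight at least $1+\occ{s[i]}{s[1..i-2d]}$. As for the other term, $2kd/g_i\le\alpha G/g_i$ by~\eqref{eq:parameters}. If $g_i\le G$, this is at most the weight of the distance $g_i$. If $g_i>G$, it is less than $\alpha$, and hence less than the weight of the character $s[i]$.\qed
\end{proof}

Summing this bound will give the main result. Its hypothesis holds, in particular, when $n=o(m/\log^{5/2}m)$.

\begin{theorem}\label{thm:main}
If $n\log n=o(m)$, then there is an adaptive prefix coder that stores $s$ in at most $(H+1)m+o(m)$ bits and takes $O(1)$ worst-case time to encode and to decode each character.
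\end{theorem}

With up-to-date counts, the $f$ occurrences of a character would have values $1,2,\dots,f$. An individual $v_i$ can be far smaller than its up-to-date value. The next proof shows that once the values are \emph{sorted}, each falls short by a factor of at most $1+1/k$.

\begin{lemma}\label{lem:analysis}
$\displaystyle\sum_{i=1}^m\log\frac{E+i}{v_i}\le Hm+O\left(\frac{m\log k}{k}\right)$.
\end{lemma}

\begin{proof}
Fix a character, and let $t_1<\dots<t_f$ be its positions. We claim that, for every real $x\ge1$, at most $(1+1/k)x$ indices $j$ have $v_{t_j}\le x$.

Let $h=\lfloor x\rfloor$. At most $x$ indices satisfy $j\le h$, so suppose $j>h$ and $v_{t_j}\le x$. The first term in the definition of $v_{t_j}$ forces $t_j<t_h+2d$, since otherwise $v_{t_j}\ge1+h>x$. The second forces $t_j-t_{j-1}\ge2kd/x$. The intervals $(t_{j-1},t_j]$ for these $j$ are therefore disjoint, have length at least $2kd/x$, and lie in $(t_h,t_h+2d)$. There are at most $x/k$ of them, which proves the claim.

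Taking $x$ to be the $r$th smallest of $v_{t_1},\dots,v_{t_f}$ shows that this value is at least $r/(1+1/k)$. Multiplying over all $r$ and all characters gives
\[\prod_{i=1}^m v_i\ge(1+1/k)^{-m}\prod_a\occ{a}{s}!\,.\]
Since $\prod_{i=1}^m(E+i)=m!\binom{m+E}{E}$, we obtain
\[\sum_{i=1}^m\log\frac{E+i}{v_i}\le
\log\frac{m!}{\prod_a\occ{a}{s}!}+\log\binom{m+E}{E}+m\log\left(1+\frac1k\right).\]
The first term is at most $Hm$, because $2^{-Hm}\,m!/\prod_a\occ{a}{s}!$ is one of the terms in the multinomial expansion of $\left(\sum_a\occ{a}{s}/m\right)^m=1$. By~\eqref{eq:parameters}, the second is at most $E\log(e(m+E)/E)\le(21m/k)\log(ek)$. The third is $O(m/k)$.\qed
\end{proof}

\noindent\emph{Proof of Theorem~\ref{thm:main}.}
By Lemmas~\ref{lem:algorithm} and~\ref{lem:analysis}, we write at most $(H+1)m+O(m\log k/k)$ bits, and $k\to\infty$.

It remains to avoid a pause for the set-up phase. We compute the parameters by schoolbook arithmetic and the weight of distance $g$ by $O(\lceil G/g\rceil)$ additions, so the phase takes $\tau=O(d)+\log^{O(1)}m$ steps. (The encoder idles while the decoder fills its table.) We perform one step per character and meanwhile write $s[1..\tau]$ in plain binary, which costs $\tau\log n=O(m/k)$ bits. We then start the coder on $s[\tau+1..m]$, with the same parameters. Its output is a prefix of its output on $s[\tau+1..m]\,s[1..\tau]$, a string of length $m$ and entropy $H$, so the same bound holds.\qed

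\section{Lower bound}\label{sec:lower}

We recall the adversary of~\cite{GN09}. By Kraft's inequality, every prefix code for the alphabet has a codeword of length at least $\lceil\log n\rceil$. Always choosing the next character to be one with a longest codeword thus forces $m\lceil\log n\rceil$ bits. If $n=2^\ell+1$, then $H\le\log n=\ell+O(1/n)$, so this is at least $(H+1)m-O(m/n)$. The constant 1 in Theorem~\ref{thm:main} therefore cannot be reduced.

The same adversary shows why we added distances. Suppose the codewords of the characters change only between blocks of length $d\ge n$. The adversary can then repeat one character throughout each block, forcing at least $m\log n$ bits on a string with at most $\lceil m/n\rceil$ distinct characters. If $3\sqrt m\le n\le m$, then $\lceil m/n\rceil\le2m/n<n/4$, so the coder writes more than $(H+2)m$ bits. No sharper analysis of such a coder can give Theorem~\ref{thm:main}. With distances, a character's codeword can change at every step while the table stays fixed.

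\end{document}
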